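\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\rr}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Av}{Av}

\title{Optimal Constants in Moment and Deviation Bounds\\ for Sample Covariance Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hat\Sigma$ be the sample covariance operator of $n$ independent copies of a centered Gaussian vector $X$ with covariance $\Sigma$ in a separable Banach space, and let $\rr=(\E\|X\|)^2/\|\Sigma\|$. Koltchinskii and Lounici determined $\E\|\hat\Sigma-\Sigma\|$ up to unspecified constant factors. We prove that, in every such space and for every $n$,
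\[
\Bigl(1-\frac{2}{\sqrt{\rr}}\Bigr)\Bigl(\sqrt{\frac{\rr}{n}}\vee\frac{\rr}{n}\Bigr)
\le\frac{\E\|\hat\Sigma-\Sigma\|}{\|\Sigma\|}
\le\Bigl(1+\frac{C}{\sqrt{\rr}}\Bigr)\Bigl(2\sqrt{\frac{\rr}{n}}+\frac{\rr}{n}\Bigr).
\]
Both sides are attained up to a factor $1+O(\rr^{-1/2})$, whatever the ratio $\rr/n$. In Hilbert spaces we compute $\E\|\hat\Sigma-\Sigma\|$ to the same accuracy for every $\Sigma$. All remainders are of the order of the deviation term in the Koltchinskii--Lounici concentration inequality, which in Hilbert spaces thus acquires an explicit center. The upper bound rests on a two-column Gaussian comparison inequality whose error is an absolute constant.
\end{abstract}

\section{Introduction}

Consider a nonzero centered Gaussian vector $X$ in a real separable Banach space $E$, together with independent copies $X_1,\dots,X_n$. The covariance and the sample covariance are the operators from $E^*$ to $E$ given by
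\[
\Sigma u=\E\la X,u\ra X,\qquad \hat\Sigma u=\frac1n\sum_{j=1}^n\la X_j,u\ra X_j .
\]
We measure their difference in the operator norm
$\|A\|=\sup_{\|u\|,\|v\|\le1}|\la Au,v\ra|$.

The letter $C$ stands for absolute constants that may change from line to line, and $\lesssim$, $\asymp$ hide such constants. For vectors and matrices, $|\cdot|$ and $\la\cdot,\cdot\ra$ are the Euclidean (Hilbert--Schmidt) norm and inner product. The spectral and nuclear norms of a matrix are $\|\cdot\|$ and $\|\cdot\|_1$. The columns of a two-column matrix $y$ are $y_1,y_2$, and $\preceq$ is the semidefinite order. A Gaussian vector or matrix is \emph{standard} if its entries are i.i.d.\ $N(0,1)$. We often use that a $1$-Lipschitz function $\zeta$ of a standard Gaussian vector satisfies
\begin{equation}\label{gc}
\operatorname{Var}\zeta\le1,\qquad \PP\{\zeta>\E\zeta+\sqrt{2t}\}\le e^{-t},\qquad
\PP\{\zeta\le a\}\ge\tfrac12\ \Longrightarrow\ \E\zeta\le a+1 .
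\end{equation}

\begin{definition}
The effective rank of $\Sigma$ (see \cite{KL}) and the associated fluctuation scale are
\[
\rr=\rr(\Sigma):=\frac{(\E\|X\|)^2}{\|\Sigma\|},\qquad
\delta_n:=\frac{1}{\sqrt n}\Bigl(1+\sqrt{\frac{\rr}{n}}\Bigr)
=\frac1{\sqrt{\rr}}\Bigl(\sqrt{\frac{\rr}{n}}+\frac{\rr}{n}\Bigr).
\]
\end{definition}

In a Hilbert space, $\rr\le\tr(\Sigma)/\|\Sigma\|\le\rr+1$ by \eqref{gc}. There we also need a finer parameter. Let
\[
\varphi(\tau):=\tfrac12\bigl(\tau+\sqrt{\tau^2+4\tau}\bigr),\qquad\tau\ge0 .
\]
This is the inverse of $y\mapsto y^2/(1+y)$, so it is increasing and concave.

\begin{definition}
If $E$ is a Hilbert space, set
\[
L_n(\Sigma):=\inf_{x>\|\Sigma\|}x\,\varphi(\tau(x)),\qquad
\tau(x):=\frac1n\tr\bigl(\Sigma(xI-\Sigma)^{-1}\bigr).
\]
\end{definition}

We prove the following, with no restriction on $n$, $\rr$ or the dimension.
\begin{itemize}
\item In every Banach space,
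\begin{equation}\label{main}
\Bigl(\sqrt{\frac{\rr}{n}}\vee\frac{\rr}{n}\Bigr)-\delta_n
\le\frac{\E\|\hat\Sigma-\Sigma\|}{\|\Sigma\|}
\le2\sqrt{\frac{\rr}{n}}+\frac{\rr}{n}+C\delta_n .
\end{equation}
Each of the two bounds is attained up to $C\delta_n$.
\item In every Banach space and for every $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}\label{tail}
\|\hat\Sigma-\Sigma\|\le\|\Sigma\|\biggl[\Bigl(1+\frac{\sqrt{\rr}+\sqrt{2t}+C}{\sqrt n}\Bigr)^2-1\biggr].
\end{equation}
\item In every Hilbert space,
\begin{equation}\label{hilb}
\bigl|\E\|\hat\Sigma-\Sigma\|-L_n(\Sigma)\bigr|\le C\|\Sigma\|\delta_n .
\end{equation}
\end{itemize}

\section{Main results}

Our starting point is the following result.

\begin{theorem}[Koltchinskii and Lounici \cite{KL}]\label{KL}
One has $\E\|\hat\Sigma-\Sigma\|\asymp\|\Sigma\|(\sqrt{\rr/n}\vee\rr/n)$. For each $t\ge1$, with probability at least $1-e^{-t}$,
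\[
\bigl|\|\hat\Sigma-\Sigma\|-\E\|\hat\Sigma-\Sigma\|\bigr|\lesssim\|\Sigma\|\Bigl(\delta_n\sqrt t+\frac tn\Bigr).
\]
\end{theorem}

The second statement pins the norm to its mean with relative accuracy $\rr^{-1/2}$, whereas the first locates that mean only up to a constant factor. Our aim is to bring the first statement to the accuracy of the second. Other proofs of parts of Theorem \ref{KL} appear in \cite{Adamczak,vH}, and explicit constants for Euclidean spaces in \cite{Zh}.

It is convenient to pass to finite dimensions at once. Write $X=\sum_kZ_kx_k$ with i.i.d.\ standard normal $Z_k$, the series converging in $L_2(E)$ (see \cite{LT}). When the series is cut after $d$ terms and $d\to\infty$, the numbers $\|\Sigma\|$ and $\rr$ converge, and $\|\hat\Sigma-\Sigma\|$ converges in $L_1$. So in proving \eqref{main} and \eqref{tail} we may assume that there are $d$ terms and, by homogeneity, that $\|\Sigma\|=1$. The set
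\[
T:=\bigl\{(\la x_k,u\ra)_{k\le d}:\|u\|\le1\bigr\}\subset\R^d
\]
is compact, convex and symmetric, and $\max_{t\in T}|t|=1$. With standard Gaussian $h\in\R^d$ and $G\in\R^{n\times d}$,
\begin{equation}\label{model}
w:=\sqrt{\rr}=\E\max_{t\in T}\la h,t\ra,\qquad
W:=n\|\hat\Sigma-\Sigma\|=\max_{s,t\in T}\bigl[\la Gs,Gt\ra-n\la s,t\ra\bigr].
\end{equation}
The closest earlier result concerns the diagonal $s=\pm t$ of this maximum. It is Theorem 1.2 of \cite{Han} with the tail integrated.

\begin{theorem}[Han \cite{Han}]\label{Han}
In the setting of \eqref{model},
\[
\E\max_{t\in T}\Bigl|\frac{|Gt|^2}{n}-|t|^2\Bigr|
\le\E\max_{t\in T}\Bigl[\frac{2|t|\,|\la h,t\ra|}{\sqrt n}+\frac{\la h,t\ra^2}{n}\Bigr]+C\delta_n .
\]
\end{theorem}

In a Hilbert space the left side equals $\E\|\hat\Sigma-\Sigma\|$, so in that case the upper bound in \eqref{main} is due to Han. In a general Banach space the operator norm is not attained on the diagonal, and the usual polarization costs a factor of $2$.

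As for matching lower bounds in Euclidean spaces, Bandeira, Cipolloni, Schr\"oder and van Handel \cite{BCSH} compare the norm with that of a free model, with an error that depends on the ambient dimension. Stojnic \cite{Stojnic} studies its limit when $n$ is proportional to the dimension and the spectrum stays in a fixed interval. The question of a lower bound with dimension-free error is raised in \cite{Han}.

\begin{theorem}\label{banach}
The bounds \eqref{main} hold for every $n\ge1$ and every nonzero centered Gaussian vector in a separable Banach space.
\end{theorem}

The upper bound requires control of the pair $(Gs,Gt)$. For pairs, the increment condition behind the inequalities of Slepian and Gordon \cite{Gordon} fails. The next theorem, proved in Section \ref{sec:comp}, shows that the failure costs only an additive constant. A matrix version of Gordon's inequality is also the subject of the recent preprint \cite{MG}, which we do not use. For our purposes the error must stay bounded in all dimensions, even as the weights $\nu_i$ below tend to zero.

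\begin{theorem}\label{comp}
Let $\Omega$ be a finite set. For each $\omega\in\Omega$, let $V_\omega\in\R^{d\times2}$ have orthonormal columns, let $N_\omega=\diag(\nu_1,\nu_2)$ with $\nu_i=\nu_i(\omega)\in(0,1]$, and let $f_\omega:\R^{n\times2}\to\R$ satisfy
\begin{enumerate}
\item[(i)] $|f_\omega(y)-f_\omega(y')|\le\|(y-y')N_\omega\|_1$ for all $y,y'$;
\item[(ii)] $\nabla^2e^{f_\omega}\succeq-2n^{-1/2}e^{f_\omega}\diag(\nu_1I_n,\nu_2I_n)$ in the sense of distributions.
\end{enumerate}
Then, for independent standard Gaussian $G\in\R^{n\times d}$, $\Gamma\in\R^{n\times2}$, $H\in\R^{d\times2}$,
\[
\E\max_\omega f_\omega(GV_\omega)\le\E\max_\omega\bigl[f_\omega(\Gamma)+\la H,V_\omega N_\omega\ra\bigr]+C .
\]
\end{theorem}

We also need the following form of the Lipschitz estimate of \cite{KL}.

\begin{lemma}\label{lip}
The function $\xi:=\sqrt{n+W}$ of $G$ is $1$-Lipschitz.
\end{lemma}

\begin{proof}
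Taking $s=t$ in \eqref{model} gives $|Gt|\le\xi(G)$ on $T$. Hence, if $|G'-G|=\delta$, then $W(G')\le W(G)+2\delta\xi(G)+\delta^2$. This says that $\xi(G')\le\xi(G)+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{banach}]
Note that $n\delta_n=\sqrt n+w$.

\emph{Upper bound.} We show that
\begin{equation}\label{xi}
\E\xi\le\sqrt n+w+C .
\end{equation}
This suffices, since $\E W\le(\E\xi)^2+1-n$ by Lemma \ref{lip}. For $n=1$ we have $W\le\|X_1\|^2+1$ and \eqref{xi} is clear, so let $n\ge2$.

\emph{Step 1: orthonormal pairs.} Let $T_0$ be a finite subset of $\{t\in T:|t|<1\}$, and let $W_0$ be the maximum in \eqref{model} over $s,t\in T_0$. For $\omega=(s,t)\in T_0^2$ define unit vectors of $\R^{d+2}$ by
\[
\bar s=(s,\alpha,0),\qquad\bar t=(t,0,\alpha'),\qquad\alpha=\sqrt{1-|s|^2},\quad\alpha'=\sqrt{1-|t|^2}.
\]
Let $\bar G=(G,g',g'')$ be standard Gaussian, and put $\bar W=\max_\omega[\la\bar G\bar s,\bar G\bar t\ra-n\la\bar s,\bar t\ra]$. We have $\la\bar s,\bar t\ra=\la s,t\ra$ and
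\[
\la\bar G\bar s,\bar G\bar t\ra-\la Gs,Gt\ra=\alpha'\la Gs,g''\ra+\alpha\la g',Gt+\alpha'g''\ra .
\]
Given $G$, both terms on the right are nonnegative with probability at least $1/4$. Applying this to a maximizing pair, we get
\begin{equation}\label{four}
\PP\{W_0\ge x\}\le4\,\PP\{\bar W\ge x\},\qquad x\in\R .
\end{equation}
The vectors $a=(\bar s+\bar t)/2$ and $b=(\bar s-\bar t)/2$ are orthogonal. Their lengths $c_1,c_2$ are positive and satisfy $c_1^2+c_2^2=1$. Thus $\bar W=\max_\omega q_\omega(\bar GV_\omega)$, where
\[
V_\omega=(a/c_1,\,b/c_2),\qquad q_\omega(y)=c_1^2(|y_1|^2-n)-c_2^2(|y_2|^2-n).
\]

\emph{Step 2: the weights.} Let $\rho=w+K$, with a constant $K\ge1$ to be chosen, and let $R=\sqrt n+\rho$. Define
\[
m_1=\Bigl(\frac{c_1^2\sqrt n+\rho}{R}\Bigr)^{1/2},\qquad
m_2=\Bigl(\frac{c_2^2\sqrt n}{R}\Bigr)^{1/2},\qquad\nu_i=c_im_i .
\]
Then $m_1^2+m_2^2=1$, and hence $\nu_1+\nu_2\le1$. We claim that, for all $\Xi,U\in\R^{n\times2}$ with $\Xi^\top\Xi=nI_2$,
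\begin{equation}\label{det}
q_\omega(\Xi+U)\le\sqrt n\,\rho+\frac R\rho D^2,\qquad\text{where }D=\|UN_\omega\|_1 .
\end{equation}
Indeed, the left side is at most
$2c_1^2\la\Xi_1,U_1\ra-2c_2^2\la\Xi_2,U_2\ra+c_1^2|U_1|^2$.
This is a convex function of $U$, so its maximum over $\{\|UN_\omega\|_1\le D\}$ is attained at an extreme point. Extreme points have rank one: $U=(\alpha_1e,\alpha_2e)$ with $|e|=1$ and $\nu_1^2\alpha_1^2+\nu_2^2\alpha_2^2=D^2$. Writing $\ell=(c_1^4\alpha_1^2+c_2^4\alpha_2^2)^{1/2}$, the value at such a point is at most
\[
2\sqrt n\,\ell+c_1^2\alpha_1^2\le\sqrt n\,\rho+\frac{\sqrt n}{\rho}\ell^2+c_1^2\alpha_1^2=\sqrt n\,\rho+\frac R\rho D^2 .
\]

\emph{Step 3: the test functions.} Let $\psi(x)=e^x$ for $x\le0$ and $\psi(x)=1+x$ for $x\ge0$. This function is convex and $0<\psi'\le\psi$. Put
\[
q_*=R^2-n=\sqrt n\,\rho+R\rho,\qquad u_\omega(y)=\psi\Bigl(\frac{q_\omega(y)-q_*}{R}\Bigr).
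\]
By \eqref{det}, $u_\omega(\Xi+U)\le\psi((D^2-\rho^2)/\rho)$. This is at most $e^{D-\rho}$ when $D\le\rho$. When $D\ge\rho$ it is at most $(1+D-\rho)^2\le2e^{D-\rho}$, because $\rho\ge1$. Therefore the function
\[
f_\omega(y):=\sup_U\bigl[\log u_\omega(y+U)-\|UN_\omega\|_1\bigr]
\]
satisfies, for every $\Xi$ as above,
\begin{equation}\label{sand}
\log u_\omega(y)\le f_\omega(y)\le\|(y-\Xi)N_\omega\|_1-\rho+\log2 .
\end{equation}
In particular it is finite, and (i) holds by the triangle inequality.

To check (ii), let $B=2n^{-1/2}\diag(\nu_1I_n,\nu_2I_n)$. Since $\nu_2=c_2^2(\sqrt n/R)^{1/2}\ge c_2^2\sqrt n/R$, we have $R^{-1}\nabla^2q_\omega\succeq-B$. The properties of $\psi$ then give $\nabla^2u_\omega\succeq-u_\omega B$. Now $e^{f_\omega}$ is a supremum of positive multiples of translates of $u_\omega$. On a ball where $e^{f_\omega}\le M$, each of these becomes convex after adding $\frac M2\la By,y\ra$, and so does their supremum. As $f_\omega$ is continuous and the ball may be arbitrarily small, (ii) follows.

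\emph{Step 4: comparison.} Take $\Xi=\sqrt n\,\Gamma(\Gamma^\top\Gamma)^{-1/2}$. For every $\omega$,
\[
\|(\Gamma-\Xi)N_\omega\|_1\le\|\Gamma-\Xi\|\le n^{-1/2}|\Gamma^\top\Gamma-nI_2|,
\]
and the right side has mean at most $\sqrt6$. Next, for standard Gaussian $H\in\R^{(d+2)\times2}$,
\[
\la H,V_\omega N_\omega\ra=\tfrac12\la m_1H_1+m_2H_2,\bar s\ra+\tfrac12\la m_1H_1-m_2H_2,\bar t\ra
\le\tfrac12|H^\top\bar s|+\tfrac12|H^\top\bar t| .
\]
Let $H'$ consist of the first $d$ rows of $H$. The Chevet--Gordon inequality \cite{Gordon} gives $\E\max_{t\in T}|H'^\top t|\le w+\sqrt2$. The additional coordinate of $\bar s$ or $\bar t$ contributes at most another $\sqrt2$. So Theorem \ref{comp} and \eqref{sand} yield
\[
\E\max_\omega f_\omega(\bar GV_\omega)\le w-\rho+C_1=C_1-K,
\]
with an absolute constant $C_1>0$ that does not depend on $K$. Choose $K=C_1+3$. The maximum on the left is $1$-Lipschitz in $\bar G$, and it is nonnegative when $\bar W\ge q_*$. By \eqref{gc} and \eqref{four}, $\PP\{W_0\ge q_*\}\le4e^{-9/2}<1/2$. Letting $T_0$ increase to a dense subset of $T$, we obtain $\PP\{\xi\le R\}\ge1/2$. Now \eqref{xi} follows from \eqref{gc}.

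\emph{Lower bound.} For the term $\sqrt{\rr/n}$ we keep track of the constants in the argument of \cite{KL}. Fix $s\in T$ with $|s|=1$, and let $P$ be the projection onto $s^\perp$. The vector $G^\top Gs-ns$ has the law of $(\chi^2-n)s+\chi Ph$, where $\chi=|Gs|$ is independent of $h$. Jensen's inequality in $\chi$ gives
\[
\E W\ge\E\chi\cdot\E\max_{t\in T}\la Ph,t\ra\ge(\sqrt n-1)(w-1)_+\ge\sqrt n\,w-n\delta_n .
\]
For the term $\rr/n$, condition on the first row $g$ of $G$. By Jensen's inequality again,
\[
\E W\ge\E\max_{t\in T}\bigl[\la g,t\ra^2-|t|^2\bigr]\ge w^2-1 .\qedhere
\]
\end{proof}

\begin{corollary}
For every $t>0$, the bound \eqref{tail} holds with probability at least $1-e^{-t}$.
\end{corollary}

\begin{proof}
Combine \eqref{xi}, Lemma \ref{lip} and \eqref{gc}.
\end{proof}

Apart from the additive constant, \eqref{tail} is the classical bound for $\Sigma=I_d$ (see \cite{DS}), with $d$ replaced by $\rr$. We now turn to Hilbert spaces, where the mean can be computed for each $\Sigma$.

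\begin{theorem}\label{hilbert}
If $E$ is a separable Hilbert space, then \eqref{hilb} holds for all $n\ge1$.
\end{theorem}

The upper half of this theorem is an evaluation of Han's bound. The lower half shows that his bound is sharp up to a dimension-free error. The proof is in Section \ref{sec:hilb}. Together with Theorem \ref{KL}, it gives a concentration inequality with an explicit center.

\begin{corollary}
In a Hilbert space, for each $t\ge1$, with probability at least $1-e^{-t}$,
\[
\bigl|\|\hat\Sigma-\Sigma\|-L_n(\Sigma)\bigr|\lesssim\|\Sigma\|\Bigl(\delta_n\sqrt t+\frac tn\Bigr).
\]
\end{corollary}

Finally, we show that \eqref{main} cannot be improved, and we identify the optimal lower bound for Hilbert spaces.

\begin{proposition}
For all integers $n,d\ge1$ and each of the three quantities
\[
\text{(a) }\ 2\sqrt{\frac{\rr}{n}}+\frac{\rr}{n},\qquad
\text{(b) }\ \varphi\Bigl(\frac{\rr}{n}\Bigr),\qquad
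\text{(c) }\ \sqrt{\frac{\rr}{n}}\vee\frac{\rr}{n},
\]
there is a Gaussian vector with $\|\Sigma\|=1$ and $|\rr-d|\le1$ for which $\E\|\hat\Sigma-\Sigma\|$ is within $C\delta_n$ of that quantity. For (a) and (b) the space is Euclidean. In every Hilbert space, $\E\|\hat\Sigma-\Sigma\|\ge\|\Sigma\|(\varphi(\rr/n)-C\delta_n)$.
\end{proposition}

\begin{proof}
If $\|\Sigma\|=1$, then $\tau(x)\ge\rr/(nx)$, so $L_n(\Sigma)\ge\varphi(\rr/n)$ by concavity. With Theorem \ref{hilbert}, this proves the last claim. Put $\gamma=d/n$. Replacing $\rr/n$ by $\gamma$ changes (a), (b) and (c) by at most $C\delta_n$.

(a) For $\Sigma=I_d$ we have $\tau(x)=\gamma/(x-1)$. In terms of $y=\varphi(\tau(x))$, this gives $xy=y+\gamma+\gamma/y$. Hence $L_n(\Sigma)=2\sqrt\gamma+\gamma$.

(b) Let $\Sigma$ have one eigenvalue $1$ and $k$ eigenvalues $(d-1)/k$, and take $x=1+d^{-1/2}$. For large $k$ we have $\tau(x)\le(\sqrt d+d)/n=x\gamma$. Hence $L_n(\Sigma)\le x^2\varphi(\gamma)\le\varphi(\gamma)+C\delta_n$.

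(c) Give $\R\times\R^k$ the norm $|x|\vee|y|$, and let $X=(Z,Y)$ with independent $Z\sim N(0,1)$ and $Y\sim N(0,\frac dkI_k)$, $k\ge d$. The operator norm is the largest of the spectral norms of the blocks, so $\|\Sigma\|=1$. As $k\to\infty$, $\rr$ tends to $(\E(|Z|\vee\sqrt d))^2\in(d,d+1)$, and the Gram matrix of $Y_1,\dots,Y_n$ tends to $dI_n$ in $L_2$. With $\chi=(\sum_{j\le n}Z_j^2)^{1/2}$, it follows that
\[
\E\|\hat\Sigma-\Sigma\|\to\E\max\Bigl\{\Bigl|\frac{\chi^2}{n}-1\Bigr|,\frac{\sqrt d\,\chi}{n},\gamma\Bigr\}
\le(\sqrt\gamma\vee\gamma)+\frac{\sqrt2(\sqrt n+\sqrt d)}{n}.
\]
The reverse estimate is in Theorem \ref{banach}.
\end{proof}

\section{Proof of the comparison inequality}\label{sec:comp}

We interpolate a soft maximum, as in Chatterjee's proof \cite{Ch} of the Sudakov--Fernique inequality. The only term of the wrong sign involves the skew form
\[
[m,m']:=\la m_1,m_2'\ra-\la m_2,m_1'\ra
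\]
on two-column matrices. That the skew part of an overlap matrix should be negligible is familiar from Panchenko's work on vector spin glasses \cite{Pan}. Here we bound it directly, by an integration by parts.

\begin{lemma}\label{alg}
Let $O,O'\in\R^{n\times2}$ have spectral norm at most $1$, and let $V,V'\in\R^{d\times2}$ have orthonormal columns. Let $N=\diag(\nu_1,\nu_2)$ and $N'=\diag(\nu_1',\nu_2')$ have positive entries, and put $p=\nu_1\nu_2'$, $q=\nu_2\nu_1'$. Then
\[
D_0:=|ON-O'N'|^2+|VN-V'N'|^2-|ONV^\top-O'N'V'^\top|^2
\]
satisfies
\[
D_0\ge\frac{2\,[ON,O'N']\,[VN,V'N']}{p+q}\ge-2(p+q).
\]
\end{lemma}

\begin{proof}
Let $(a_{ik})=I-O^\top O'$ and $(b_{ik})=I-V^\top V'$. Expanding the squares gives
$D_0=|N-N'|^2+2\sum_{i,k}\nu_i\nu_k'a_{ik}b_{ik}$.
The off-diagonal part of the sum is
\[
pa_{12}b_{12}+qa_{21}b_{21}
=\frac{pq\,(a_{12}+a_{21})(b_{12}+b_{21})}{p+q}+\frac{(pa_{12}-qa_{21})(pb_{12}-qb_{21})}{p+q}.
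\]
Both $(a_{ik})$ and $(b_{ik})$ have positive semidefinite symmetric parts. So the first fraction is, in absolute value, at most
\[
2\sqrt{pq\,a_{11}a_{22}b_{11}b_{22}}\le\nu_1\nu_1'a_{11}b_{11}+\nu_2\nu_2'a_{22}b_{22}.
\]
The two factors in the second numerator are $-[ON,O'N']$ and $-[VN,V'N']$. Each is at most $p+q$ in absolute value.
\end{proof}

Call a function \emph{regular} if it is smooth and its derivatives of each order $\ge1$ are bounded. The \emph{soft maximum} of a finite family $(g_\omega)$ with parameter $\beta$ is $F=\beta^{-1}\log\sum_\omega e^{\beta g_\omega}$. We write $\Av$ for the average over independent indices $\omega,\omega'$ drawn with probabilities $e^{\beta(g_\omega-F)}$. The next lemma is the main step.

\begin{lemma}\label{key}
Let $z=(z_1,z_2)$ be standard Gaussian in $\R^k\times\R^k$. For $\eps_1,\eps_2\in(0,1]$ put
\[
\eps=\eps_1\eps_2,\qquad\lambda=4/\eps,\qquad B=2k^{-1/2}\diag(\eps_1I_k,\eps_2I_k).
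\]
Let $g_\omega$ be finitely many regular functions of $z$, with gradients $m_\omega$, such that
$\nabla^2g_\omega+m_\omega\otimes m_\omega+B\succeq0$.
Let $F$ be their soft maximum with parameter $\beta\ge\lambda$, and let $\Psi\ge F$. Assume that $\Psi$ and all the $g_\omega$ are $\eps_i$-Lipschitz in $z_i$ for $i=1,2$. Then, with $\chi=e^{\lambda(F-\Psi)}$,
\[
\frac\beta\eps\,\E\bigl(\chi\Av[m_\omega,m_{\omega'}]^2\bigr)\le C(\E\chi+\eps).
\]
\end{lemma}

\begin{proof}
Let $J(z_1,z_2)=(-z_2,z_1)$, so that $[m,m']=\la Jm,m'\ra$. Put $m=\nabla F=\Av m_\omega$ and $v=Jm$. Then
\[
\operatorname{div}v=0,\qquad\la v,m\ra=0,\qquad|v_1|\le\eps_2,\qquad|v_2|\le\eps_1,\qquad\la Bv,v\ra\le4\eps .
\]
For symmetric matrices define $Q(A,A')=\tr(AJA'J^\top)$. This bilinear form is symmetric, is nonnegative when $A,A'\succeq0$, and satisfies $Q(A,m\otimes m)=\la Av,v\ra$.

Let $S=\Av(m_\omega\otimes m_\omega)-m\otimes m$. Since $\nabla^2F=\beta S+\Av\nabla^2g_\omega$, the hypothesis gives
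\[
P:=\nabla^2F+m\otimes m+B\succeq(\beta-1)S\succeq\tfrac\beta2S .
\]
Also $\Av[m_\omega,m_{\omega'}]^2=Q(S+m\otimes m,S+m\otimes m)=Q(S,S)+2\la Sv,v\ra$. Using $\beta\ge\lambda=4/\eps$, we get
\begin{equation}\label{k1}
\frac\beta\eps\Av[m_\omega,m_{\omega'}]^2\le Q(P,P)+\lambda\la Pv,v\ra .
\end{equation}

Next we regularize $\Psi$. The function
\[
z\mapsto\inf_u\Bigl[\Psi(z+u)+\frac{\eps_1^2|u_1|^2+\eps_2^2|u_2|^2}{2\eps}\Bigr]
\]
lies between $\Psi-\eps$ and $\Psi$, is $\eps_i$-Lipschitz in $z_i$, and has distributional Hessian at most $\eps^{-1}\diag(\eps_1^2I_k,\eps_2^2I_k)$. Mollifying it, we obtain a regular $\tilde\Psi$ with the last two properties and with $|\tilde\Psi-\Psi|\le2\eps$. In particular $\la\nabla^2\tilde\Psi\,v,v\ra\le2\eps$. The weight $\tilde\chi=e^{\lambda(F-\tilde\Psi)}$ satisfies $e^{-8}\chi\le\tilde\chi\le e^8\chi\le e^8$.

Let $\varrho$ be $\tilde\chi$ times the standard Gaussian density. Since $\nabla^2\varrho\succeq\varrho\nabla^2\log\varrho$,
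\[
\la\nabla^2\varrho\,v,v\ra\ge\varrho\bigl(\lambda\la(P-B-\nabla^2\tilde\Psi)v,v\ra-|v|^2\bigr)\ge\varrho\bigl(\lambda\la Pv,v\ra-26\bigr).
\]
On the other hand, $v$ is divergence free. As in the pressure equation for incompressible flows, this gives
\[
\operatorname{div}\operatorname{div}(v\otimes v)=\tr\bigl((J\nabla^2F)^2\bigr)=-Q(\nabla^2F,\nabla^2F)
\le-Q(P,P)+2\la Pv,v\ra+2Q(P,B).
\]
The function $\varrho$ and its derivatives have Gaussian decay. Two integrations by parts therefore show that $\int\la\nabla^2\varrho\,v,v\ra=\int\varrho\operatorname{div}\operatorname{div}(v\otimes v)$. Hence
\begin{equation}\label{k2}
\E\tilde\chi\bigl(Q(P,P)+(\lambda-2)\la Pv,v\ra\bigr)\le26\,\E\tilde\chi+2\,\E\tilde\chi\,Q(P,B).
\end{equation}

It remains to bound the last term. Let $\nabla_i$ and $\Delta_i$ be the gradient and Laplacian in $z_i$. Since $Q(B,B)=8\eps$,
\[
Q(P,B)\le2k^{-1/2}(\eps_2\Delta_1F+\eps_1\Delta_2F)+12\eps .
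\]
Gaussian integration by parts gives
\[
\E\tilde\chi\Delta_iF=\E\tilde\chi\la z_i-\lambda\nabla_i(F-\tilde\Psi),\nabla_iF\ra\le e^8\eps_i\sqrt k+2\lambda\eps_i^2\,\E\tilde\chi .
\]
Thus $\E\tilde\chi\,Q(P,B)\le C(\E\chi+\eps)$. As $\lambda-2\ge\lambda/2$, the lemma follows from \eqref{k1} and \eqref{k2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Convolve $e^{f_\omega}$ with a smooth probability density of small compact support and take the logarithm. This preserves (i) and (ii), changes $f_\omega$ by a uniformly small amount, and produces a regular function. So we may assume that each $f_\omega$ is regular. The hypotheses then read
\begin{equation}\label{hyp}
\nabla f_\omega=O_\omega N_\omega,\quad\|O_\omega\|\le1,\qquad
\nabla^2f_\omega+\nabla f_\omega\otimes\nabla f_\omega\succeq-2n^{-1/2}\diag(\nu_1I_n,\nu_2I_n).
\end{equation}

\emph{Step 1: interpolation.} Say that $\omega$ has \emph{type} $j=(j_1,j_2)$ if $2^{-j_i-1}<\nu_i(\omega)\le2^{-j_i}$ for $i=1,2$. Put $\eps(j)=2^{-j_1-j_2}$. We use separate noise at each dyadic scale. Let $A$ be a collection of standard Gaussian
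\[
\gamma_{i,l}\in\R^n,\qquad h_{i,l}\in\R^d,\qquad\theta_{i,l}\in\R,\qquad\zeta_j\in\R,
\]
independent of each other and of $G$. Here $i=1,2$, while $l$ and $j$ run over the finitely many scales and types that occur. Set
\[
\Gamma_j=(\gamma_{1,j_1},\gamma_{2,j_2}),\qquad H_j=(h_{1,j_1},h_{2,j_2}),\qquad
\kappa_j=\sum_{i=1}^22^{1-j_i/2}\theta_{i,j_i}+\sqrt{\eps(j)}\,\zeta_j .
\]
For $\omega$ of type $j$, let
\[
g_\omega(G,A)=f_\omega(GV_\omega+\Gamma_j)+\la H_j,V_\omega N_\omega\ra+\kappa_j .
\]
Let $F$ be the soft maximum of all the $g_\omega$ with parameter $\beta$. Let $F_j$ and $\Av_j$ be the soft maximum and the average within type $j$. All these functions and their derivatives are evaluated at $(\sqrt{1-\eta^2}\,G,\eta A)$, where $0<\eta<1$.

Since $V_\omega^\top V_\omega=I_2$, we have $\Delta_Gg_\omega=\Delta_Ag_\omega$. Gaussian integration by parts thus gives
\begin{equation}\label{der}
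\frac{d}{d\eta}\E F=\eta\,\E(\Delta_AF-\Delta_GF)=\frac{\beta\eta}{2}\,\E\Av D(\omega,\omega'),
\end{equation}
where
\[
D(\omega,\omega')=|\nabla_Ag_\omega-\nabla_Ag_{\omega'}|^2-|\nabla_Gg_\omega-\nabla_Gg_{\omega'}|^2 .
\]
The gradients of $g_\omega$ in $G$, $\Gamma_j$ and $H_j$ are $ONV^\top$, $ON$ and $VN$. Here and below we drop the index $\omega$ and use primes for $\omega'$.

Suppose first that the types $j,j'$ of $\omega,\omega'$ differ. Compared with $D_0$ of Lemma \ref{alg}, each $i$ with $j_i\ne j_i'$ adds to $D$ the amount
\[
2\nu_i\nu_i'\bigl(\la O_i,O_i'\ra+\la V_i,V_i'\ra\bigr)+4\bigl(2^{-j_i}+2^{-j_i'}\bigr)\ge2(\nu_i+\nu_i')\ge2(p+q).
\]
The variables $\zeta_j,\zeta_{j'}$ add a further positive term. So $D\ge0$ by Lemma \ref{alg}. If both types equal $j$, then $D=D_0$ and $p+q\ge\eps(j)/2$. Hence \eqref{der} and Lemma \ref{alg} give
\begin{equation}\label{der2}
\frac{d}{d\eta}\E F\ge-\sum_j\frac{\beta\eta}{\eps(j)}\,
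\E\Bigl(e^{2\beta(F_j-F)}\Av_j\bigl([ON,O'N']^2+[VN,V'N']^2\bigr)\Bigr).
\end{equation}

\emph{Step 2: summing over types.} Assume that $\beta\eta\ge4/\eps(j)$ for every type $j$ that occurs. Then
\[
e^{2\beta(F_j-F)}\le\chi_j:=\exp\Bigl(\frac{4(F_j-F)}{\eta\,\eps(j)}\Bigr)\le1 .
\]
Fix $j$ and condition on everything except $z=\Gamma_j$. We apply Lemma \ref{key} to the functions $g_\omega/\eta$ of type $j$, with parameter $\beta\eta$, with $\eps_i=2^{-j_i}$, and with $\Psi=F/\eta$. Their soft maximum is $F_j/\eta$. As functions of $z$ they have gradients $O_\omega N_\omega$ and Hessians $\eta\nabla^2f_\omega$, so the assumptions on them follow from \eqref{hyp}. The Lipschitz condition on $\Psi$ holds because $\gamma_{i,j_i}$ enters only those $g_\omega$ for which $\nu_i(\omega)\le2^{-j_i}$.

The lemma applies in the same way to $z=H_j$, in which the $g_\omega$ are affine. Therefore \eqref{der2} becomes
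\[
\frac{d}{d\eta}\E F\ge-C\sum_j\bigl(\E\chi_j+\eps(j)\bigr).
\]
Let $F_j^*=\max_{j'\ne j}F_{j'}\le F$. (If only one type occurs, simply use $\chi_j\le1$.) The variable $(F_j-F_j^*)/\eta$ is the sum of $\sqrt{\eps(j)}\,\zeta_j$ and a variable independent of $\zeta_j$. Its density is thus at most $\eps(j)^{-1/2}$, and
\[
\E\chi_j\le\PP\{F_j>F_j^*\}+\eps(j)^{-1/2}\int_{-\infty}^0e^{4x/\eps(j)}\,dx\le\PP\{F_j>F_j^*\}+\sqrt{\eps(j)} .
\]
The events $\{F_j>F_j^*\}$ are disjoint, and $\sum_j\sqrt{\eps(j)}\le C$. Hence $\frac{d}{d\eta}\E F\ge-C$. Integrate over $[\eta_0,1]$, let $\beta\to\infty$, and then let $\eta_0\to0$. Since
\[
\E\max_j\kappa_j\le2\sum_{l\ge0}2^{1-l/2}+\sum_j\sqrt{\eps(j)}\le C,
\]
we arrive at
\[
\E\max_\omega f_\omega(GV_\omega)\le\E\max_\omega\bigl[f_\omega(\Gamma_{j(\omega)})+\la H_{j(\omega)},V_\omega N_\omega\ra\bigr]+C .
\]

\emph{Step 3: merging the scales.} Condition on all the second columns $(\gamma_{2,l},h_{2,l})$. The last maximum then has the form $\max_l\Theta_l(\gamma_{1,l},h_{1,l})$, where $\Theta_l$ is $2^{1/2-l}$-Lipschitz. By \eqref{gc}, its mean is within $\sum_l2^{1/2-l}\le3$ of $\max_l\E\Theta_l$, however the standard Gaussian arguments are coupled. We may therefore replace all the first columns by a single copy, at a cost of at most $6$. Doing the same with the second columns completes the proof.
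\end{proof}

\section{Proof of the formula in Hilbert spaces}\label{sec:hilb}

The lower bound reduces to an estimate for the norm of a Wishart matrix. The minimum of the function $K$ below is the upper edge of the corresponding Marchenko--Pastur law \cite{SC}. We fix the trace of the resolvent and let the spectral parameter be random, as in the barrier method of \cite{BSS,SV}. With this choice, Gaussian integration by parts produces linear relations.

\begin{lemma}\label{edge}
Let $g_1,\dots,g_d\in\R^n$ be independent standard Gaussian vectors, and let $1=b_1\ge\dots\ge b_d>0$. Put $S=\sum_jb_jg_jg_j^\top$, $\mu=\|S\|$ and $\ell=\E\sqrt\mu$. Then there is $a\in(0,1)$ such that
\[
K(a):=\frac na+\sum_{j=1}^d\frac{b_j}{1-ab_j}\le(\ell+44)^2 .
\]
\end{lemma}

\begin{proof}
For $a>0$ let $z>\mu$ be the solution of $\tr R=a$, where $R=(zI-S)^{-1}$. Then $z$ is a smooth function of $(g_j)$, and $\mu+1/a\le z\le\mu+n/a$. Let $\Pi=R^2/\tr R^2$, and let $\Pi_0$ be the projection onto the top eigenvector of $S$. Both matrices are positive semidefinite, have trace one and commute with $S$. Almost everywhere, the gradients in $g_j$ are
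\[
\nabla_jz=2b_j\Pi g_j,\qquad\nabla_j\mu=2b_j\Pi_0g_j .
\]
In particular $\sum_j|\nabla_jz|^2\le4\tr(\Pi^2S)\le4z$, so $\sqrt z$ is $1$-Lipschitz. The same is true of $\sqrt\mu$.

By continuity we can choose $a$ so that $\E\sqrt z=\ell+30$. Let $\vartheta$ be equal to $1$ on $[-6,6]$, to $0$ outside $[-12,12]$, and linear in between. Put
\[
\chi=\vartheta(\sqrt\mu-\ell)\,\vartheta(\sqrt z-\ell-30).
\]
This is a compactly supported Lipschitz function, and $\E\chi\ge1/2$ by Chebyshev's inequality. On $\{\chi>0\}$ we have $\sqrt z-\sqrt\mu\ge6$, and so
\begin{equation}\label{supp}
\sqrt z\,\|R\|\le\tfrac16,\qquad\sqrt z\le Z:=\ell+42 .
\end{equation}

Direct differentiation gives
\[
\operatorname{div}_j(Rg_j)=a+ab_j\la Rg_j,g_j\ra+b_j|Rg_j|^2-2b_j\la\Pi R^2g_j,g_j\ra .
\]
Let $q_j=\E(\chi\la Rg_j,g_j\ra)/\E\chi\ge0$. The identity $\E\chi\la Rg_j,g_j\ra=\E\operatorname{div}_j(\chi Rg_j)$ now yields
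\begin{equation}\label{stein}
(1-ab_j)q_j\ge a-e_j,
\end{equation}
where
\[
e_j=\frac{b_j}{\E\chi}\,\E\Bigl(\mathbf 1_{\{\chi>0\}}\Bigl\la\Bigl(2\Pi R^2+\frac{\Pi R}{6\sqrt z}+\frac{\Pi_0R}{6\sqrt\mu}\Bigr)g_j,g_j\Bigr\ra\Bigr)\ge0 .
\]
Summing over $j$ turns the quadratic forms into traces against $S$. By \eqref{supp},
\[
\sum_je_j\le2\Bigl(\frac2{36}+\frac1{36}+\frac1{36}\Bigr)\le\frac14 .
\]
For $j=1$, \eqref{stein} therefore forces $a<1$. Taking the trace of $zR=I+RS$ gives $za=n+\sum_jb_j\la Rg_j,g_j\ra$. We average this identity with weight $\chi$ and use \eqref{supp} and \eqref{stein}:
\[
Z^2\ge K(a)-\frac{1}{4a(1-a)}=\frac{n-1/4}{a}+\frac{3/4}{1-a}+\sum_{j\ge2}\frac{b_j}{1-ab_j}.
\]
Let $a'$ be the point of $[1/Z,1-1/Z]$ nearest to $a$. Replacing $a$ by $a'$ multiplies each term on the right by at most $(1-1/Z)^{-1}\le1+2/Z$. Also $1/(4a'(1-a'))\le Z/2$. Hence $K(a')\le Z^2+2Z+Z/2\le(Z+2)^2$.
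\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Normalize $\|\Sigma\|=1$ and project $X$ onto the first $d$ eigenvectors of $\Sigma$. Since $x\varphi(\tau(x))\ge x/\sqrt{n(x-1)}$, the infimum defining $L_n$ can be restricted to a compact subinterval of $(1,\infty)$ that does not depend on $d$. On this interval $\tau$ converges uniformly as $d\to\infty$, so $L_n$ converges. We may thus assume that $\Sigma=\diag(\sigma_1,\dots,\sigma_d)$ with $1=\sigma_1\ge\dots\ge\sigma_d>0$. Then $T=\{\Sigma^{1/2}u:|u|\le1\}$.

\emph{Upper bound.} Fix $x>1$, and put $\hat\tau=n^{-1}\la\Sigma(xI-\Sigma)^{-1}h,h\ra$ and $y=\varphi(\hat\tau)$. By the Cauchy--Schwarz inequality, $\la h,t\ra^2/n\le\hat\tau(x-|t|^2)$ for $t\in T$. Since $(1+1/y)\hat\tau=y$,
\[
\frac{2|t|\,|\la h,t\ra|}{\sqrt n}+\frac{\la h,t\ra^2}{n}\le y|t|^2+\Bigl(1+\frac1y\Bigr)\frac{\la h,t\ra^2}{n}\le xy .
\]
By concavity, $\E y\le\varphi(\tau(x))$. Theorem \ref{Han} now gives $\E\|\hat\Sigma-\Sigma\|\le L_n(\Sigma)+C\delta_n$.

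\emph{Lower bound.} Let $M$ be a median of $\|\hat\Sigma-\Sigma\|$. For $z\ge0$ put $b_j(z)=(1+z)\sigma_j/(z+\sigma_j)$. These numbers lie in $(0,1]$, do not increase with $z$, and $b_1(z)=1$. With probability at least $1/2$ we have $\hat\Sigma\preceq MI+\Sigma$. In terms of the columns $g_j$ of $G$, this event is
\[
\Bigl\|\sum_jb_j(M)g_jg_j^\top\Bigr\|\le n(1+M).
\]
Apply Lemma \ref{edge} to the weights $b_j(M)$. By \eqref{gc}, $\ell\le\sqrt{n(1+M)}+1$. Define $z>M$ by
\[
\sqrt{n(1+z)}=\sqrt{n(1+M)}+45 .
\]
The lemma and the monotonicity of $b_j(\cdot)$ provide $a\in(0,1)$ with
\[
\frac na+\sum_j\frac{b_j(z)}{1-ab_j(z)}\le n(1+z).
\]
In terms of $y=(1+z)a-1\in(-1,z)$, this reads
\[
\frac1{1+y}+\frac1n\sum_j\frac{\sigma_j}{z-y\sigma_j}\le1 .
\]
It follows that $y>0$, and that $x=z/y>1$ satisfies $\tau(x)\le y^2/(1+y)$. Therefore $L_n(\Sigma)\le xy=z$.

Finally, $\sqrt{n(1+M)}$ is a median of $\xi$, and $\operatorname{Var}\xi\le1$, so it is at most $\E\xi+1$. Using \eqref{xi},
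\[
n\bigl(1+L_n(\Sigma)\bigr)\le(\E\xi+46)^2\le\E\xi^2+C(\sqrt n+w)=n\bigl(1+\E\|\hat\Sigma-\Sigma\|+C\delta_n\bigr).\qedhere
\]
\end{proof}

We have not decided whether the term $C\delta_n$ in the upper bound of \eqref{main} can be omitted altogether. Omitting it would change \eqref{tail} only through the additive constant. Also, outside Hilbert spaces our results give the extreme values of $\E\|\hat\Sigma-\Sigma\|/\|\Sigma\|$ in terms of $\rr$ and $n$, not its value for a particular norm. As noted in \cite{Han}, such questions lead to spin glass problems already when $T$ is a cube.

\end{document}
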